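# Short proofs of the main theorems on structured deformations in $GBV_\star$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Donati and Friedrich proved three main results on structured deformations with cohesive surface energies: an approximation theorem, an integral representation theorem, and a relaxation formula. We give short proofs of all three, under the same or weaker hypotheses. We use no result of their paper and no earlier representation or relaxation theorem.

## 1. Introduction

### Previous results

Structured deformations were introduced by Del Piero and Owen [DO]. Choksi and Fonseca [CF] proved approximation and relaxation theorems for surface energies of linear growth, and Šilhavý [S] extended the approximation theorem to $BV$. The global method of Bouchitté, Fonseca and Mascarenhas [BFM] was adapted to structured deformations in [FHP], and recently in [DZ], again for linear growth.

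For surface densities comparable to $|[u]|\wedge1$, the natural space is $GBV_\star$ [DT1, D]. Functionals of $u$ alone were represented in [DT2, DD], under additional truncation hypotheses. Donati and Friedrich [DF] treated structured deformations in this space. To my knowledge, theirs are the only existing proofs of their three results.

### What is new

In the global method, [DF] joins two functions $u,v$ by a cut-off function. This costs $\|u-v\|_{L^1}$, which the energy does not control, and most of their appendices serve to overcome this. We join them by a sharp cut. The cost is then $\int|u-v|\wedge1$, the metric of convergence in measure. The table lists this and the other simplifications.

| Used in [DF] | Used here |
|---|---|
| A new density theorem, piecewise constant approximation, a three-index diagonal argument | One rounding (Lemma 1) |
| An auxiliary set function, continuity of minima in the radius, a new Poincaré inequality | Finite families of cubes and the $5r$-covering lemma (Lemma 2) |
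| Slicing and a Leibniz rule in $GBV_\star$, a fundamental estimate, two blow-up constructions | One cut (Lemma 3), for bulk and jump points together |
| Smooth truncations and the sequential cell formulas of [CF] | One cut along a level set, and Lemma 1 |
| Perturbation and the representation theorem of [BFM] | One periodic construction |

There are also some gains. The constant in the approximation theorem is optimal, and no boundary regularity is needed. The quasi-monotonicity hypothesis $(\gamma5)$ of [DF] is removed. We do not reprove the auxiliary results of [DF], since we do not need them.

Several ideas are borrowed. Adding a piecewise constant function to Alberti's primitive [A1] is the scheme of [CF, S], and rounding by the coarea formula appears in [DF, Lemma 4.3]. Patching almost minimisers comes from [BFM]. Sharp cuts are used in [DF, §6.1] for the measure property, and we follow this in §5.1. The choice of level in §5.2 is a form of De Giorgi's averaging. The use of the rank-one theorem in §5.3 goes back to [AD]; see also [BFM].

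## 2. Statements and background

Let $\Omega\subset\mathbb R^d$ be bounded and open, and let $1\le p<\infty$. Write $\mathcal H=\mathcal H^{d-1}$, and $|B|$ for Lebesgue measure. Let $Q_\nu$ be an open unit cube centred at $0$ with two faces orthogonal to $\nu$. Put $Q_\nu(x,\rho)=x+\rho Q_\nu$; we omit $\nu$ for the coordinate cube.

For $u:\Omega\to\mathbb R^k$, let $u^{(n)}$ be its componentwise truncation at $\pm n$. Set
$$\mathcal V(u,B)=\sum_{i=1}^k\Big(\int_B|\nabla u_i|\,dx+|D^cu_i|(B)+\int_{B\cap J_{u_i}}|[u_i]|\wedge1\,d\mathcal H\Big).$$
Then $u\in GBV_\star$ means that every $u^{(n)}$ is in $BV$ and $\sup_n\mathcal V(u^{(n)},\Omega)<\infty$.

A *structured deformation* is a pair $\mathbf u=(u,U)\in GBV_\star(\Omega;\mathbb R^k)\times L^p(\Omega;\mathbb R^{k\times d})$. We write $\mathbf u_n\to\mathbf u$ if $u_n\to u$ in measure and $U_n\rightharpoonup U$ weakly in $L^p$ (weakly$^*$ as measures if $p=1$). Put
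$$\lambda_{\mathbf u}(B)=\mathcal V(u,B)+\int_B(1+|U|^p)\,dx.$$

### Approximation

**Theorem A** ([DF, Theorem 3.1]). *Let $O$ be bounded and open, $g\in GBV_\star(O;\mathbb R^k)$, and $G\in L^1(O;\mathbb R^{k\times d})$ with rows $G_i$. There are $u_n\in SBV(O;\mathbb R^k)$ with $u_n\to g$ in measure, $\nabla u_n=G$ a.e., and*
$$\limsup_n\mathcal V(u_n,O)\le\mathcal V(g,O)+2\sum_i\|G_i\|_{L^1(O)}.$$

### Integral representation

Consider functionals $\mathcal F(\mathbf u,B)$ with the following properties.

- **(H1)** $\mathcal F(\mathbf u,\cdot)$ is a finite Borel measure on $\Omega$.
- **(H2)** $\mathcal F(\mathbf u,O)=\mathcal F(\mathbf v,O)$ if $\mathbf u=\mathbf v$ a.e. in the open set $O$.
- **(H3)** $\mathcal F(\cdot,O)$ is sequentially lower semicontinuous for open $O$.
- **(H4)** $\alpha\big(\mathcal V(u,B)+\|U\|^p_{L^p(B)}\big)\le\mathcal F(\mathbf u,B)\le\beta\lambda_{\mathbf u}(B)$, with $\alpha,\beta>0$.

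Write $\mathcal F=\mathcal F^a+\mathcal F^j+\mathcal F^c$, where $\mathcal F^a(\mathbf u,\cdot)$ is the absolutely continuous part and $\mathcal F^j(\mathbf u,\cdot)$ is the restriction to $J_u$. For an open cube $Q\Subset\Omega$, put
$$\mathfrak m(\mathbf u,Q)=\inf\Big\{\mathcal F(\mathbf v,Q):\ v=u\text{ near }\partial Q,\ \int_QV=\int_QU\Big\}.$$
Let $\ell_{x,a,A}(y)=a+A(y-x)$. Let $v_{x,\zeta,\eta,\nu}(y)$ equal $\zeta$ if $(y-x)\cdot\nu>0$, and $\eta$ otherwise. Define
$$f_{\rm bulk}(x,a,A,L)=\limsup_{\rho\to0}\frac{\mathfrak m((\ell_{x,a,A},L),Q(x,\rho))}{\rho^d},$$
$$f_{\rm surf}(x,\zeta,\eta,\nu)=\limsup_{\rho\to0}\frac{\mathfrak m((v_{x,\zeta,\eta,\nu},0),Q_\nu(x,\rho))}{\rho^{d-1}}.$$

**Theorem B** ([DF, Theorem 3.7]). *Under (H1)–(H4), for every $\mathbf u$ and every Borel set $B\subset\Omega$,*
$$\mathcal F^a(\mathbf u,B)=\int_Bf_{\rm bulk}(x,u,\nabla u,U)\,dx,\qquad \mathcal F^j(\mathbf u,B)=\int_{B\cap J_u}f_{\rm surf}(x,u^+,u^-,\nu_u)\,d\mathcal H.$$

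### Relaxation

For $u\in SBV$, let
$$E(u,O)=\int_O\Psi(x,\nabla u)\,dx+\int_{O\cap J_u}\gamma(x,[u],\nu_u)\,d\mathcal H.$$
For $\mathbf g=(g,G)$ and open $O$, let
$$I(\mathbf g,O)=\inf\big\{\liminf_nE(u_n,O):\ u_n\in SBV(O;\mathbb R^k),\ (u_n,\nabla u_n)\to\mathbf g\text{ in }O\big\}.$$
Extend $I$ to Borel sets by taking the infimum over open supersets.

The *basic hypotheses* are $(\Psi1)$–$(\Psi4)$, $(\gamma1)$ and $(\gamma2)$ of [DF]. They say that $\Psi\ge0$ is Carathéodory, $\Psi(\cdot,A_0)\in L^\infty$ for some $A_0$, $\gamma$ is Borel, and
$$|\Psi(x,A)-\Psi(x,A')|\le C|A-A'|(1+|A|^{p-1}+|A'|^{p-1}),\qquad \Psi(x,A)\ge c|A|^p-1/c,$$
$$\gamma(x,\zeta,\nu)=\gamma(x,-\zeta,-\nu),\qquad c(|\zeta|\wedge1)\le\gamma(x,\zeta,\nu)\le C(|\zeta|\wedge1).$$

The *further hypotheses* are $(\Psi5)$, $(\gamma3)$, $(\gamma4)$ and $(\gamma6)$. They say that $\gamma$ is subadditive in $\zeta$, that $\gamma^0(x,\zeta,\nu)=\lim_{s\downarrow0}s^{-1}\gamma(x,s\zeta,\nu)$ exists, and that
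$$|\Psi(x,A)-\Psi(y,A)|\le\omega(|x-y|)\big(\Psi(x,A)+\Psi(y,A)\big),$$
$$|\gamma(x,\zeta,\nu)-\gamma(y,\zeta,\nu)|\le\omega(|x-y|)(|\zeta|\wedge1),$$
$$|s^{-1}\gamma(x,s\zeta,\nu)-\gamma^0(x,\zeta,\nu)|\le\vartheta(s|\zeta|)\,s^{-1}\gamma(x,s\zeta,\nu).\tag{1}$$
Here $\omega(0+)=\vartheta(0+)=0$ and $\vartheta$ is nondecreasing.

Let $\mathcal C(A,L)$ be the set of $u\in SBV(Q;\mathbb R^k)$ on the unit cube with $u=Ay$ near $\partial Q$, $\nabla u\in L^p$ and $\int_Q\nabla u=L$. Let $\mathcal S(\zeta,\nu)$ be the set of $u\in SBV(Q_\nu;\mathbb R^k)$ with $u=v_{0,\zeta,0,\nu}$ near $\partial Q_\nu$ and $\nabla u=0$. Put
$$H_p(x,A,L)=\inf_{u\in\mathcal C(A,L)}\Big(\int_Q\Psi(x,\nabla u)\,dy+\int_{J_u}\gamma^0(x,[u],\nu_u)\,d\mathcal H\Big),$$
$$h_p(x,\zeta,\nu)=\inf_{u\in\mathcal S(\zeta,\nu)}\int_{J_u}\gamma(x,[u],\nu_u)\,d\mathcal H.$$

**Theorem C** ([DF, Theorems 3.13, 3.14, 3.16]). *Assume the basic hypotheses.*

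*(a) For some constant $c_0$, the functional $I+c_0\mathcal L^d$ satisfies (H1)–(H4). The formulas of Theorem B hold for $I$, with densities of the form $f_{\rm bulk}(x,A,L)$ and $f_{\rm surf}(x,\zeta-\eta,\nu)$.*

*(b) If $p>1$ and the further hypotheses hold, then $f_{\rm bulk}=H_p$ and $f_{\rm surf}=h_p$ everywhere.*

*(c) If moreover $\Psi$ and $\gamma$ do not depend on $x$, then*
$$I(\mathbf g,B)=\int_BH_p(\nabla g,G)\,dx+\int_BH_p^\infty\Big(\frac{dD^cg}{d|D^cg|},0\Big)d|D^cg|+\int_{B\cap J_g}h_p([g],\nu_g)\,d\mathcal H,$$
*where $H_p^\infty(A,0)=\limsup_{t\to\infty}H_p(tA,0)/t$.*

### Background

We use textbook $BV$ theory [AFP] and the following basic properties of $GBV_\star$ from [DT1, D].

- It is a vector space. The measure $\mathcal V(u,\cdot)=\sup_n\mathcal V(u^{(n)},\cdot)$ is subadditive in $u$. On open sets, $\mathcal V$ is lower semicontinuous for convergence in measure.
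- The set $J_u$ is countably rectifiable with normal $\nu_u$. A finite approximate limit $\tilde u$ exists $\mathcal H$-a.e. outside $J_u$.
- On $\{|\tilde u|<n\}$ we have $\nabla u=\nabla u^{(n)}$ and $D^cu=D^cu^{(n)}$. The measure $D^cu$ is singular and vanishes on sets that are $\sigma$-finite for $\mathcal H$.

We also record two standard facts.

**Cuts.** Let $u,v\in GBV_\star(O;\mathbb R^k)$. Let $\phi$ be a Lipschitz function that is either smooth or has concentric cubes as sublevel sets. Let $w_t=v$ on $\{\phi<t\}$ and $w_t=u$ elsewhere. For a.e. $t$ we have $w_t\in GBV_\star$, and $w_t\in SBV$ if $u,v\in SBV$. Moreover,
$$\int_{\mathbb R}\mathcal V(w_t,O\cap\{\phi=t\})\,dt\le k\operatorname{Lip}(\phi)\int_O|u-v|\wedge1\,dx.\tag{2}$$
Indeed, for a.e. $t$ both traces of a $BV$ function on $\{\phi=t\}$ equal its restriction. Apply this to the truncations and glue [AFP, Theorem 3.84]. The jump of $w_t$ on the cut is $\pm(u-v)$, so (2) follows from the coarea formula for $\phi$.

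**Densities.** Let $\sigma$ be a finite measure and $J$ a countably rectifiable set with normal $\nu$. If $\sigma\llcorner J=a\,\mathcal H\llcorner J$, then
$$\rho^{1-d}\sigma(Q_{\nu(x)}(x,\rho))\to a(x)\quad\text{for }\mathcal H\text{-a.e. }x\in J.\tag{3}$$
To see this, cover $\mathcal H$-almost all of $J$ by countably many $C^1$ hypersurfaces $\Gamma$. Apply Lebesgue's theorem on $\Gamma$ to $\sigma\llcorner(J\cap\Gamma)$. The rest of $\sigma$ has density zero $\mathcal H$-a.e. on $J\cap\Gamma$ [AFP, Theorem 2.56]. Thus $\mathcal H(J)$ need not be locally finite.

## 3. Proof of Theorem A

**Lemma 1 (rounding).** *Let $g\in BV(O)$, $G\in L^1(O;\mathbb R^d)$ and $\delta>0$. There is $u\in SBV(O)$ with $\nabla u=G$, $\|u-g\|_\infty\le\delta$ and*
$$|D^j(u-g)|(O)\le\|\nabla g-G\|_{L^1}+|D^cg|(O)+\delta.$$

*Proof.* Step functions are dense in $L^1$, so $G=\sum_ja_j\chi_{Q_j}$ for cubes $Q_j\subset O$ with $\sum_j|a_j||Q_j|<\infty$. Let $x_j$ be the centre of $Q_j$. The function $a_j\cdot(x-x_j)\chi_{Q_j}$ has $BV$ norm at most $C|a_j||Q_j|$. The sum $h$ of these functions therefore lies in $SBV(O)$, and $\nabla h=G$.

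Put $w=g-h$. Choose a Borel set $K\subset J_w$ with $\mathcal H(K)<\infty$ and $|D^jw|(O\setminus K)\le\delta/4$. Then choose $\varepsilon\in(0,\delta)$ with $2\varepsilon\mathcal H(K)\le\delta/2$. For $s\in(0,1)$, set
$$z_s=\varepsilon\lfloor w/\varepsilon+s\rfloor,\qquad \sigma_s=\varepsilon\sum_{j\in\mathbb Z}\big|D\chi_{\{w\ge\varepsilon(j-s)\}}\big|.$$
The coarea formula gives $\int_0^1\sigma_s(B)\,ds=|Dw|(B)$ for every Borel set $B$. Fix $s$ with $\sigma_s(O)<\infty$ and $\sigma_s(O\setminus K)\le|Dw|(O\setminus K)$.

We have $|Dz_s|\le\sigma_s$, and $\sigma_s$ is carried by countably many reduced boundaries. Hence $z_s\in SBV(O)$ and $\nabla z_s=0$.

Take $u=h+z_s$. Then $u-g=z_s-w$ is bounded by $\varepsilon$, so its jumps are at most $2\varepsilon$. Consequently,
$$|D^j(u-g)|(O)\le2\varepsilon\mathcal H(K)+|Dw|(O\setminus K)+|D^jw|(O\setminus K)\le\|\nabla w\|_{L^1}+|D^cw|(O)+\delta.\qquad\square$$

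To prove Theorem A, apply Lemma 1 to each pair $(g_i^{(n)},G_i)$ with $\delta=1/n$. The resulting $u_n$ converge to $g$ a.e., and $\nabla u_n=G$. Since $|a+b|\wedge1\le(|a|\wedge1)+|b|$,
$$\mathcal V(u_n,O)\le\mathcal V(g^{(n)},O)+2\sum_i\|G_i\|_{L^1}+k/n.$$
As $\mathcal V(g^{(n)},O)\le\mathcal V(g,O)$, this proves Theorem A. $\square$

*Remark.* The constant $2$ is optimal. If $g=0$ and $G$ is constant, every admissible sequence has $\mathcal V(u_n,O)=\sum_i\|G_i\|_{L^1}+\mathcal V(u_n-Gx,O)$. By lower semicontinuity, its lower limit is at least $2\sum_i\|G_i\|_{L^1}$. For the Frobenius norm of $G$, the best constant is therefore $2\sqrt k$. So the constant $C(d)$ in [DF] must be read with $k$ fixed, or with the row-sum norm.

## 4. Proof of Theorem B

Fix $\mathbf u$, and put $e(Q)=\mathcal F(\mathbf u,Q)-\mathfrak m(\mathbf u,Q)\ge0$.

**Lemma 2 (almost minimality).** *Let $s\in\{d-1,d\}$. For $\mathcal H^s$-a.e. $x\in\Omega$ and every $\nu$, we have $e(Q_\nu(x,\rho))=o(\rho^s)$ as $\rho\to0$.*

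*Proof.* Let $\Delta(\delta)\le\mathcal F(\mathbf u,\Omega)$ be the supremum of $\sum_ie(Q_i)$ over finite families of disjoint cubes $Q_i\Subset\Omega$ of diameter less than $\delta$. We first show that $\Delta(\delta)\to0$.

Take an almost optimal family, and an almost optimal competitor in each cube. Reset the competitor's matrix field to $U$ in a thin layer along $\partial Q_i$. By (H4), this raises the energy arbitrarily little. It also changes the integral of the field arbitrarily little. Extending by $\mathbf u$, we obtain a pair $\mathbf v_\delta$ that equals $\mathbf u$ in a neighbourhood of $\Omega\setminus\bigcup_iQ_i$ and satisfies
$$\mathcal F(\mathbf v_\delta,\Omega)\le\mathcal F(\mathbf u,\Omega)-\Delta(\delta)+\delta,\qquad\sum_i\Big|\int_{Q_i}(V_\delta-U)\Big|\le\delta.\tag{4}$$
By (H4), $\mathcal V(v_\delta,\Omega)$ and $\|V_\delta\|_{L^p}$ stay bounded as $\delta\to0$.

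Let $w$ be a component of $v_\delta-u$. The function $z=|w|\wedge1$ is in $BV$, vanishes near each $\partial Q_i$, and satisfies $|Dz|\le\mathcal V(w,\cdot)$. The ordinary Poincaré inequality gives $\int_{Q_i}z\le\delta|Dz|(Q_i)$. Summing,
$$\int_\Omega|v_\delta-u|\wedge1\le\delta\,\mathcal V(v_\delta-u,\Omega)\to0.$$
For Lipschitz $\varphi$, (4) gives
$$\Big|\int_\Omega\varphi\,(V_\delta-U)\Big|\le\delta\operatorname{Lip}(\varphi)\|V_\delta-U\|_{L^1}+\delta\|\varphi\|_\infty\to0.$$
Thus $\mathbf v_\delta\to\mathbf u$. Now (H3) and (4) force $\Delta(\delta)\to0$.

For $t>0$, let $N_t$ be the set of points that are centres of arbitrarily small cubes $Q$ with $e(Q)>t(\operatorname{diam}Q)^s$. Apply the $5r$-covering lemma to the balls circumscribed about such cubes of diameter less than $\delta$. It yields countably many disjoint cubes $Q_i$ with
$$\mathcal H^s_{5\delta}(N_t)\le C\sum_i(\operatorname{diam}Q_i)^s\le C\Delta(\delta)/t.$$
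Hence $\mathcal H^s(N_t)=0$ for every $t>0$. $\square$

**Lemma 3 (change of boundary data).** *Let $Q_\rho=Q_\nu(x,\rho)\Subset\Omega$ and $0<\theta<1$. For any pairs $\mathbf u,\mathbf v$,*
$$\mathfrak m(\mathbf u,Q_\rho)\le\mathfrak m(\mathbf v,Q_{\theta\rho})+C(\lambda_{\mathbf u}+\lambda_{\mathbf v})(Q_\rho\setminus Q_{\theta\rho})+C_\theta\int_{Q_\rho}\Big(\frac{|u-v|\wedge1}{\rho}+|U-V|^p\Big).$$
*The constants do not depend on $\rho,\mathbf u,\mathbf v$, and $C$ does not depend on $\theta$.*

*Proof.* Let $S=Q_\rho\setminus Q_{\theta\rho}$, and let $\mathbf w=(w,W)$ be a competitor for $\mathfrak m(\mathbf v,Q_{\theta\rho})$. We redefine it outside $Q_{\theta\rho}$.

Set $w=v$ on $Q_t\setminus Q_{\theta\rho}$ and $w=u$ outside $Q_t$. By (2), we can choose $t\in(\theta\rho,\rho)$ so that
$$\mathcal V(w,S)\le\mathcal V(u,S)+\mathcal V(v,S)+\frac{2k}{(1-\theta)\rho}\int_{Q_\rho}|u-v|\wedge1.$$
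On $S$, set $W=U+|S|^{-1}\int_{Q_{\theta\rho}}(U-V)$. Then $\int_{Q_\rho}W=\int_{Q_\rho}U$, and Hölder's inequality gives
$$\int_S|W|^p\le2^p\int_S|U|^p+C_\theta\int_{Q_\rho}|U-V|^p.$$
Now $\mathbf w$ is a competitor for $\mathfrak m(\mathbf u,Q_\rho)$, and $\mathcal F(\mathbf w,Q_\rho)\le\mathcal F(\mathbf w,Q_{\theta\rho})+\beta\lambda_{\mathbf w}(S)$. $\square$

*Proof of Theorem B.* We treat two cases together.

- **Bulk:** $s=d$, the reference measure is $\mathcal L^d$, $Q_\rho=Q(x,\rho)$, and $\mathbf v=(\ell_{x,u(x),\nabla u(x)},U(x))$.
- **Jump:** $s=d-1$, the reference measure is $\mathcal H\llcorner J_u$, $Q_\rho=Q_{\nu_u(x)}(x,\rho)$, and $\mathbf v=(v_{x,u^+(x),u^-(x),\nu_u(x)},0)$.

Let $a$ be the density of $\mathcal F^a$, respectively $\mathcal F^j$, with respect to the reference measure. In the jump case it exists by (H4). We claim that at almost every $x$ there is $b<\infty$ with
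$$\frac{\mathcal F(\mathbf u,Q_\rho)}{\rho^s}\to a(x),\qquad\frac{(\lambda_{\mathbf u}+\lambda_{\mathbf v})(Q_\rho)}{\rho^s}\to b,\qquad\frac1{\rho^s}\int_{Q_\rho}|U-V|^p\to0,\qquad\frac1{\rho^{s+1}}\int_{Q_\rho}|u-v|\wedge1\to0.$$

The first three limits follow from Lebesgue differentiation in the bulk case and from (3) in the jump case. In the jump case, the fourth is the definition of $u^\pm(x)$.

For the fourth limit in the bulk case, take an integer $n>|u(x)|+2$. On small cubes $|v|\le n-1$, and hence $|u-v|\wedge1\le|u^{(n)}-v|$. The $BV$ function $u^{(n)}$ is differentiable in the $L^1$ sense a.e. [AFP, Theorem 3.83]. So $\int_{Q_\rho}|u^{(n)}-v|=o(\rho^{d+1})$ for a.e. $x$, and the claim holds.

By Lemma 2, $\rho^{-s}\mathfrak m(\mathbf u,Q_\rho)\to a(x)$ at almost every $x$. Apply Lemma 3 as stated, and then with $\mathbf u$ and $\mathbf v$ exchanged:
$$a(x)\le\theta^s\liminf_{\rho\to0}\frac{\mathfrak m(\mathbf v,Q_\rho)}{\rho^s}+Cb(1-\theta^s),\qquad\limsup_{\rho\to0}\frac{\mathfrak m(\mathbf v,Q_\rho)}{\rho^s}\le\theta^sa(x)+Cb(1-\theta^s).$$
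Letting $\theta\uparrow1$ gives $a(x)=\lim_{\rho\to0}\rho^{-s}\mathfrak m(\mathbf v,Q_\rho)$. $\square$

## 5. Proof of Theorem C

### 5.1. Part (a)

Locality is immediate. For suitable $c_0,\alpha,\beta$, the basic hypotheses give (H4) for $E+c_0\mathcal L^d$, with $U=\nabla u$. On open sets, the lower bound passes to $I+c_0\mathcal L^d$ by lower semicontinuity, and the upper bound passes by Theorem A.

Sequences of bounded energy have gradients in a fixed ball of $L^p$. On that ball the weak topology (weak$^*$ if $p=1$) is metrisable. A diagonal argument therefore gives (H3).

The set function $I(\cdot)=I(\mathbf g,\cdot)$ is increasing, and superadditive on disjoint open sets. We claim that for open sets $O'\Subset O_1$ and $O_2$,
$$I(O'\cup O_2)\le I(O_1)+I(O_2).\tag{5}$$
Take almost optimal sequences $u_n$ on $O_1$ and $v_n$ on $O_2$ whose energies converge. Take $\phi\in C_c^\infty(O_1)$ with $\phi=1$ on $O'$. For $t\in(0,1)$, define $w_n$ on $O'\cup O_2$ as $v_n$ on $\{\phi<t\}$ and $u_n$ elsewhere.

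The cut lies in $O_1\cap O_2$, where $u_n-v_n\to0$ in measure. By (2), along a subsequence its energy tends to $0$ for a.e. $t$.

If $p>1$, clearly $(w_n,\nabla w_n)\to\mathbf g$. If $p=1$, pass to a subsequence along which $(|\nabla u_n|\chi_{O_1}+|\nabla v_n|\chi_{O_2})\mathcal L^d$ converges weakly$^*$. The same conclusion then holds whenever the limit does not charge $\{\phi=t\}$, which excludes only countably many $t$. This proves (5).

Every open set compactly contained in $O_1\cup O_2$ lies in some such $O'\cup O_2$. So (5) gives subadditivity once $I$ is inner regular. For inner regularity, let $K\subset O'\Subset O_1\Subset O$ with $K$ compact. Then (5) gives
$$I(O)\le I(O_1)+\beta\lambda_{\mathbf g}(O\setminus K),$$
and the last term can be made arbitrarily small.

The De Giorgi–Letta criterion [AFP, Theorem 1.53] now gives (H1), and (H4) extends to Borel sets. Apply Theorem B and subtract $c_0\mathcal L^d$. The densities have the stated form because $I$ is unchanged when a constant is added to $g$. $\square$

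### 5.2. Part (b)

Subadditivity of $\gamma$, the bounds on $\Psi$ and Young's inequality give, for every $\varepsilon>0$,
$$E(u+z,O)\le(1+\varepsilon)E(u,O)+\varepsilon|O|+C_\varepsilon\|\nabla z\|_{L^p(O)}^p+\int_{O\cap J_z}\gamma(x,[z],\nu_z)\,d\mathcal H.\tag{6}$$

This allows a *mean correction*. Suppose that functions $u_j$ have bounded energy on a cube $Q$, and that $\int_Q\nabla u_j\to L|Q|$. Fix a cube $Q'\Subset Q$, and add $M_jy\,\chi_{Q'}(y)$ with suitable matrices $M_j\to0$. This makes the integral exactly $L|Q|$ and keeps the boundary values. By (6), it raises the energy by at most $o(1)$. The same holds with $\gamma^0$ in place of $\gamma$, since $\gamma^0$ is subadditive and at most $C|\zeta|$.

**Step 1: replacing $I$ by $E$.** Let $v$ be an affine or a step function, let $L$ be a constant matrix, and let $Q\Subset\Omega$ be a cube. With $\mathfrak m$ formed from $I$, we claim that
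$$\mathfrak m((v,L),Q)=\inf\Big\{E(u,Q):\ u\in SBV,\ u=v\text{ near }\partial Q,\ \int_Q\nabla u=L|Q|\Big\}.\tag{7}$$
The inequality $\le$ holds because $I((u,\nabla u),Q)\le E(u,Q)$.

Conversely, let $\mathbf w$ be a competitor on the left, and let $u_n$ be almost optimal for $I(\mathbf w,Q)$. Replace $u_n$ by $v$ outside a concentric cube $Q_t$ whose boundary lies in the layer where $w=v$.

By (2), along a subsequence and for a.e. such $t$, the energy rises by at most $E(v,Q\setminus Q_t)+o(1)$. The integrals of the gradients tend to $\int_{Q_t}W+\int_{Q\setminus Q_t}\nabla v$. As $Q_t\uparrow Q$, the extra energy tends to $0$ and this integral tends to $L|Q|$. A diagonal choice and the mean correction prove (7).

Now fix $x$. On a cube of side $\rho$ centred at $x$, freezing the spatial variable of $\Psi$ and $\gamma$ at $x$ changes $E$ by a factor $1+o(1)$, uniformly in $u$. This follows from the continuity hypotheses and the lower bound on $\gamma$. We therefore freeze $x$ and omit it.

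**Step 2: the surface density.** Let $v=v_{0,\zeta,0,\nu}$. By (7) and scaling, $f_{\rm surf}(\zeta,\nu)$ is the upper limit as $\rho\to0$ of
$$\inf\Big\{\rho\int_{Q_\nu}\Psi(\nabla u/\rho)+\int_{J_u}\gamma([u],\nu_u)\,d\mathcal H:\ u=v\text{ near }\partial Q_\nu,\ \int_{Q_\nu}\nabla u=0\Big\}.$$
This infimum is at most $h_p(\zeta,\nu)+\rho\Psi(0)$.

Let $u=u_\rho$ attain it up to an error $\rho$. Coercivity gives $\|\nabla u\|_{L^p}^p\le C\rho^{p-1}\to0$. Apply Lemma 1 componentwise with $g=0$ and $G=\nabla u$. It gives $z\in SBV$ with $\nabla z=\nabla u$ and $\|z\|_\infty+|D^jz|(Q_\nu)\to0$.

Choose a concentric cube $Q'\Subset Q_\nu$ outside which $u=v$. Then $u-z\chi_{Q'}\in\mathcal S(\zeta,\nu)$. Its surface energy exceeds that of $u$ by at most $C(|D^jz|(Q_\nu)+\|z\|_\infty)\to0$. Hence $f_{\rm surf}=h_p$.

**Step 3: the bulk density.** By (7) and scaling, $f_{\rm bulk}(A,L)=\limsup_{\rho\to0}\inf_{\mathcal C(A,L)}E_\rho$, where
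$$E_\rho(u)=\int_Q\Psi(\nabla u)+\int_{J_u}\rho^{-1}\gamma(\rho[u],\nu_u)\,d\mathcal H.$$
Let $E_0$ be the energy defining $H_p$. Subadditivity gives $\gamma(\rho\zeta,\nu)\le n\gamma(\rho\zeta/n,\nu)\to\rho\gamma^0(\zeta,\nu)$. Thus $E_\rho\le E_0$, and $\inf E_\rho\le H_p(A,L)<\infty$.

For the converse, let $u=u_\rho$ minimise $E_\rho$ up to an error $\rho<1$. Then
$$\|\nabla u\|_{L^p}+\int_{J_u}|[u]|\wedge\rho^{-1}\,d\mathcal H\le C.$$
Put $T=\rho^{-1/2}$ and $t_0=1+\sup_Q|Ay|$, and take $\rho$ so small that $T>t_0$. By the coarea formula,
$$\int_{t_0}^T\operatorname{Per}(\{|u|>t\},Q)\,dt\le|D(|u|\wedge T)|(Q)\le C.$$
So for some $t\in(t_0,T)$, the set $Z=\{|u|>t\}$ satisfies
$$t\operatorname{Per}(Z,Q)\le C/\log(T/t_0)\to0.$$
Since $Z\Subset Q$, also $|Z|\le\operatorname{Per}(Z,Q)\to0$.

The function $w=u\chi_{Q\setminus Z}$ is in $SBV$, because it equals $u^{(n)}\chi_{Q\setminus Z}$ for $n>t$. It is bounded by $t$ and equals $Ay$ near $\partial Q$. Up to an $\mathcal H$-null set, each jump of $w$ either lies on $\partial^*Z$ or coincides with a jump of $u$. By (1),
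$$E_0(w)\le\big(1+\vartheta(2\sqrt\rho)\big)E_\rho(u)+\Psi(0)|Z|+Ct\operatorname{Per}(Z,Q)=E_\rho(u)+o(1).$$
Finally, $|\int_Q\nabla w-L|\le\int_Z|\nabla u|\le C|Z|^{1-1/p}\to0$. The mean correction yields $H_p\le f_{\rm bulk}$. $\square$

### 5.3. Part (c)

Only $I^c$ remains to be identified. Since the integrands do not depend on $x$, the functional $I$ is translation invariant, and parts (a) and (b) apply on every bounded open set.

**Step 1: reduction to $g\in BV$ and $G=0$.** Take an almost optimal sequence for $\mathbf g_2$, and add the sequence that Theorem A provides for $\mathbf g_1-\mathbf g_2$. By (6),
$$I(\mathbf g_1,B)\le(1+\varepsilon)I(\mathbf g_2,B)+\varepsilon|B|+C\mathcal V(g_1-g_2,B)+C_\varepsilon\int_B\big(|G_1-G_2|+|G_1-G_2|^p\big).\tag{8}$$
This holds for open $B$, and hence for Borel $B$.

By (H4), $I^c(\mathbf g,\cdot)\ll|D^cg|$. It therefore suffices to consider Lebesgue-null sets $B\subset\{|\tilde g|<n\}$.

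On such a set, $D^cg=D^cg^{(n)}$ and $g-g^{(n)}$ has approximate limit $0$. The Cantor part of a $BV$ function vanishes where its approximate limit is $0$ [AFP, Proposition 3.92]. Applying this to truncations gives $\mathcal V(g-g^{(n)},B)=0$. By (8), $I(\mathbf g,B)=I((g^{(n)},0),B)$.

We may thus assume that $g\in BV$ and $G=0$. Write $F(u,B)=I((u,0),B)$, $f=H_p(\cdot,0)$ and $\mu=|Dg|$. By (a), $F(u,B)\le C(|Du|(B)+|B|)$. By (b), $F(u,O)=\int_Of(\nabla u)$ for $u\in W^{1,1}$. By (8) applied to affine maps, $f$ is Lipschitz.

**Step 2: upper bound.** Since $f$ is Lipschitz, $f^\infty$ is continuous, and compactness of the unit sphere gives $f(A)\le f^\infty(A)+\varepsilon|A|+C_\varepsilon$.

Approximate $g$ strictly in $BV(O)$ by smooth functions. Lower semicontinuity of $F$ and Reshetnyak's continuity theorem [AFP, Theorems 3.9 and 2.39] give
$$F(g,O)\le\int_O\Big(f^\infty\Big(\frac{dDg}{d\mu}\Big)+\varepsilon\Big)d\mu+C_\varepsilon|O|.$$
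This extends to Borel sets. Restrict it to a Lebesgue-null set that carries $D^cg$ and misses $J_g$, and let $\varepsilon\to0$. This is the required upper bound on $F^c$.

**Step 3: lower bound.** For $|D^cg|$-a.e. $x$, the following hold, with $M=\frac{dDg}{d\mu}(x)$, $\kappa=\frac{dF(g,\cdot)}{d\mu}(x)$ and $B_r=B_r(x)$.

- $M=a\otimes\nu$ with $|a|=|\nu|=1$, by Alberti's rank-one theorem [A2].
- $|Dg-M\mu|(B_r)+|F(g,\cdot)-\kappa\mu|(B_r)=o(\mu(B_r))$, by Besicovitch differentiation.
- $r^{-d}\mu(B_r)\to\infty$ and $r^{1-d}\mu(B_r)\to0$ [AFP, Proposition 3.92].

We must show that $f^\infty(M)\le\kappa$. We do so by approximating an affine map with widely spaced layers of copies of $g$.

*Choice of a box.* Use orthonormal coordinates with $x=0$ and $\nu=e_d$, and let $Q_\rho=(-\rho/2,\rho/2)^d$. Along some sequence $\rho\to0$ we have $\mu(B_{d\rho})\le(4d)^d\mu(B_{\rho/4})$. Otherwise $r^{-d}\mu(B_r)$ would stay bounded along a geometric sequence. Along our sequence,
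$$\tau:=\sum_{j<d}|D_jg|(Q_\rho)=o(\mu(B_{\rho/4})).$$

Let $c(y_d)$ be the mean of $g$ on the horizontal slice of $Q_\rho$ at height $y_d$. Poincaré's inequality on these slices gives $\int_{Q_\rho}|g-c(y_d)|\le C\rho\tau$. By Fubini's theorem, we can choose a box
$$R=(-\rho/2,\rho/2)^{d-1}\times(h^-,h^+),\qquad\pm h^\pm\in(\rho/4,\rho/2),$$
such that the traces of $g$ on its top and bottom faces are within $C\tau$, in $L^1$, of their means $c^+$ and $c^-$. The inner traces on opposite lateral faces differ by at most $\tau$ in $L^1$.

Since $B_{\rho/4}\subset R\subset B_{d\rho}$, differentiation and the Gauss–Green formula give
$$F(g,R)=(\kappa+o(1))\mu(R),\qquad\rho^{d-1}(c^+-c^-)=D_dg(R)=(a+o(1))\mu(R).$$

*Periodic extension.* Fix $t>0$ and put $l=\mu(R)/(t\rho^{d-1})$. Then $l\to0$, $l/\rho\to\infty$, and $b:=(c^+-c^-)/l\to ta$. The box
$$P=(-\rho/2,\rho/2)^{d-1}\times(-l/2,l/2)$$
contains $R$ for small $\rho$, and $|P|=\mu(R)/t$.

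On $P$, define $w=g-c^-$ in $R$, $w=0$ below $R$, and $w=c^+-c^-$ above $R$. Extend $w$ to $\mathbb R^d$ so that $w-by_d$ is periodic with cell $P$. The only new jumps lie on the faces of the copies of $R$, so $|Dw|(\overline P\setminus R)\le C\tau$. Hence
$$\frac{F(w,\overline P)}{|P|}\le\frac{F(g,R)+C\tau+C|P|}{|P|}=t\kappa+C+o(1),$$
with $C$ independent of $t$.

Integrating upwards from the bottom face gives $\int_R|g-c^-|\le\rho(C\tau+\mu(R))=o(|P|)$. Also $c^+-c^-\to0$. Thus the mean of $|w-by_d|$ over $P$ tends to $0$, and $w\to tMy$ in $L^1_{\rm loc}$.

The unit cube $Q_1$ meets $(1+o(1))/|P|$ cells. By translation invariance and lower semicontinuity,
$$f(tM)\le\liminf F(w,Q_1)\le t\kappa+C.$$
Divide by $t$ and let $t\to\infty$. This gives $f^\infty(M)\le\kappa$ and completes the proof of Theorem C. $\square$

## References

- [A1] G. Alberti, A Lusin type theorem for gradients, *J. Funct. Anal.* 100 (1991).
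- [A2] G. Alberti, Rank one property for derivatives of functions with bounded variation, *Proc. Roy. Soc. Edinburgh Sect. A* 123 (1993).
- [AD] L. Ambrosio, G. Dal Maso, On the relaxation in $BV(\Omega;\mathbb R^m)$ of quasi-convex integrals, *J. Funct. Anal.* 109 (1992).
- [AFP] L. Ambrosio, N. Fusco, D. Pallara, *Functions of Bounded Variation and Free Discontinuity Problems*, Oxford, 2000.
- [BFM] G. Bouchitté, I. Fonseca, L. Mascarenhas, A global method for relaxation, *Arch. Ration. Mech. Anal.* 145 (1998).
- [CF] R. Choksi, I. Fonseca, Bulk and interfacial energy densities for structured deformations of continua, *Arch. Ration. Mech. Anal.* 138 (1997).
- [D] D. Donati, A new space of generalised vector-valued functions of bounded variation, *NoDEA* 32 (2025), no. 59.
- [DD] G. Dal Maso, D. Donati, Homogenisation of vectorial free-discontinuity functionals with cohesive type surface terms, arXiv:2409.07820.
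- [DF] D. Donati, M. Friedrich, Structured deformations for energies with general surface terms, arXiv:2606.10556.
- [DO] G. Del Piero, D. R. Owen, Structured deformations of continua, *Arch. Ration. Mech. Anal.* 124 (1993).
- [DT1] G. Dal Maso, R. Toader, A new space of generalised functions with bounded variation motivated by fracture mechanics, *NoDEA* 29 (2022), no. 63.
- [DT2] G. Dal Maso, R. Toader, Γ-convergence and integral representation for a class of free discontinuity functionals, *J. Convex Anal.* 31 (2024).
- [DZ] L. D'Elia, E. Zappale, Towards a unified treatment of structured deformations theories, arXiv:2611.30539.
- [FHP] I. Fonseca, A. Hagerty, R. Paroni, Second-order structured deformations in the space of functions of bounded Hessian, *J. Nonlinear Sci.* 29 (2019).
- [S] M. Šilhavý, On the approximation theorem for structured deformations from $BV(\Omega)$, *Math. Mech. Complex Syst.* 3 (2015).
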